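\documentclass[onecolumn,amsmath,amssymb]{revtex4-2}

\newcommand{\vc}{\mathbf}
\newcommand{\Eq}[1]{Eq.~\eqref{#1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{Four-body length and energy beyond mean field for bosons with infinite or zero scattering length in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the large-distance expansion of the zero-energy wave function of any number of identical bosons in two dimensions, for finite-range interactions tuned to infinite or zero scattering length. Through fourth order in the inverse distances it contains the three-body scattering area $D$ of Liang and Tan, their two-body parameter $r_{s*}$, and one new parameter, a four-body length $a_4$. We show that for $D>0$ these three parameters fix the energy per particle of the dilute gas up to an error of order $\rho^4$, where $\rho$ is the density. The known term $\hbar^2D\rho^2/6m$ is followed by terms of orders $\rho^3\ln\rho$, $\rho^3$, $\rho^4\ln^2\rho$, and $\rho^4\ln\rho$, and we obtain all four coefficients in closed form. The next coefficient depends on a five-body parameter. We also determine the two highest powers of $\ln\rho$ at every order in $\rho$, and the energy of $N$ bosons in a periodic square of side $L$ through order $L^{-6}$.
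\end{abstract}

\maketitle

\section{Introduction}

A dilute Bose gas in two dimensions (2D) is normally governed by the 2D scattering length $a$, and its energy is a series in $1/\ln(\rho a^2)$, where $\rho$ is the number density \cite{Schick,Popov,Andersen,MoraCastin}. When the interaction is tuned to $a=\infty$ or $0$, the whole series vanishes. The $s$-wave function of two bosons of mass $m$ with energy $\hbar^2k^2/m$ then has the form
\begin{equation}\label{twobody}
1+k^2\Big(-\frac{s^2}{4}+r_{s*}\ln s+\text{const}\Big)+O(k^4)
\end{equation}
when their separation $s$ exceeds the range $r_e$ of the interaction. This defines the area $r_{s*}$ \cite{LiangTan}.

At such a point three-body collisions dominate. Petrov proposed ways to reach it \cite{Petrov}, and Pricoupenko and Petrov calculated the three-body coupling in a two-channel model and for weak potentials \cite{PP}. Liang and Tan \cite{LiangTan}, using the method of Ref.~\cite{Tan}, treated general finite-range interactions. They found that the zero-energy wave function of three distant bosons is $1+\chi_3$ through order $B^{-4}$, with
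\begin{equation}\label{chi3}
\chi_3=-\frac{D}{4\pi^2B^2}-\frac{3r_{s*}D}{4\pi^2B^4}\sum_{i=1}^3\Big[\frac12-(\cos2\theta_i)\ln\cos\theta_i\Big].
\end{equation}
Here $s_i$ are the pairwise distances, $B^2=(s_1^2+s_2^2+s_3^2)/2$, $\cos\theta_i=\sqrt3s_i/(2B)$, and $D$ is the three-body scattering area. They also found the leading term of the energy per particle, $E/N\approx\hbar^2D\rho^2/6m$.

We know of no calculation that goes beyond this term for general interactions. Liang, Yu, and Tan \cite{LiangYuTan} have since treated finite $a$, where the three-body parameter gives a small shift of the energy. The range corrections of Refs.~\cite{Beane,Salasnich} also assume that the two-body coupling dominates. Corrections for purely three-body forces are known in one dimension \cite{Pastukhov} and in the three-dimensional Gross-Pitaevskii regime \cite{Brooks}. Nishida solved the 2D four-boson problem at $D=\infty$ \cite{Nishida}.

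The purpose of this paper is to extend both results of Ref.~\cite{LiangTan}. We generalize \Eq{chi3} to any number of bosons, which defines a four-body length $a_4$. We then show that for $D>0$
\begin{equation}\label{main}
\frac EN=\frac{\hbar^2D\rho^2}{6m}\Big\{1+3x\LL+x^2\Big[18\LL^2+\Big(14-18\ln\frac43-\frac{72\pi^2r_{s*}}{D}\Big)\LL\Big]+O(\rho^2)\Big\},
\end{equation}
where
\begin{equation}\label{xL}
x=\frac{D\rho}{4\pi},\qquad \LL=\ln\frac{2D\rho^2a_4^2}{3}+2\gamma-\frac32,
\end{equation}
and $\gamma$ is Euler's constant. The coefficient of the first logarithm can be anticipated by inserting the mean-field sound velocity into Popov's formula \cite{Popov}. The constant in $\LL$ requires the four-body problem, and the $x^2\LL$ term requires a two-loop calculation.

We use effective field theory in the way that Braaten and Nieto \cite{BraatenNieto} used it for Wu's logarithm \cite{Wu} in three dimensions. The idea that low-order diagrams fix the highest logarithms of a nonrenormalizable theory at all orders is taken from particle physics \cite{Buchler,Kazakov}. As is usual in this subject, the derivation is an order-by-order expansion. The error terms give the order of the first omitted contribution, and we do not claim mathematically rigorous bounds on them.

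In Sec.~\ref{sec:wave} we derive the expansion of the $N$-body wave function and define $a_4$.

In Sec.~\ref{sec:flow} we find how the effective interactions among any number of bosons depend on the momentum scale.

In Sec.~\ref{sec:energy} we calculate the energy in a periodic square, derive \Eq{main}, and extend its logarithms to all orders. The Appendix checks the results of Sec.~\ref{sec:flow} by other methods.

\section{Asymptotic expansion of the $N$-body wave function\label{sec:wave}}

We set $\hbar=m=1$ and make the following assumptions.
\begin{itemize}
\item The interactions are Hermitian, of finite range, and invariant under translations, rotations, reflections, and Galilean boosts, as in Ref.~\cite{LiangTan}. They need not be weak or local. Forces among three or more bosons are allowed.
\item The scattering length is $a=\infty$ or $0$, and $D\neq0$.
\item The low-energy parameters ($r_{s*}$, $D$, and their higher analogs) are finite. They are held fixed when limits are taken.
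\item There are no bound clusters. We relax this in Sec.~\ref{sec:loss}.
\end{itemize}
Let $\phi^{(N)}$ be the zero-energy wave function that tends to 1 when all pairwise distances are large.

\subsection{Effective interactions}

At long wavelengths the system is described by the most general local action with these symmetries \cite{BraatenNieto}. Interaction terms with time derivatives can be removed by using the equations of motion. This is a local redefinition of the field, and it changes neither the energies \cite{Furnstahl} nor the wave function at separated points.

Each remaining $\nu$-body vertex is a polynomial in the incoming and outgoing relative momenta, symmetric in each set. There is no symmetric linear function of the relative momenta, and the only symmetric quadratic scalar is the kinetic energy. On shell there is therefore one vertex of degree zero and one of degree two for each $\nu$. With $n=\psi^*\psi$, the imaginary-time action is
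\begin{equation}\label{action}
\int d\tau\,d^2r\Big[\psi^*\Big(\partial_\tau-\frac{\nabla^2}{2}-\mu\Big)\psi+U(n)+\frac12Y(n)(\nabla n)^2+\cdots\Big],
\end{equation}
\begin{equation}
U(n)=\sum_{\nu\ge3}\frac{g_\nu n^\nu}{\nu!},\qquad Y(n)=\sum_{\nu\ge2}Y_\nu n^{\nu-2},
\end{equation}
where the dots stand for terms with four or more gradients. The coupling $g_2$ is zero because \Eq{twobody} has no logarithm at $k=0$. A $\nu$-body coupling with $2j$ gradients has the dimension $(\text{area})^{\nu-2+j}$.

We regularize in $d=2-2\epsilon$ dimensions, with $\int_{\vc k}\equiv(e^\gamma\Lambda^2/4\pi)^\epsilon\int d^dk/(2\pi)^d$, and subtract the poles in $\epsilon$. Integrals without a scale vanish, and
\begin{equation}\label{bubble}
\int_{\vc k}\frac1{k^2+\Delta}=\frac{e^{\gamma\epsilon}\Gamma(\epsilon)}{4\pi}\Big(\frac{\Delta}{\Lambda^2}\Big)^{-\epsilon}
=\frac1{4\pi}\Big(\frac1\epsilon-\ln\frac{\Delta}{\Lambda^2}\Big)+O(\epsilon).
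\end{equation}
The scale $\Lambda$ enters only through logarithms, and every coupling has a positive dimension. Each order of a low-energy expansion is thus given exactly by finitely many orders of perturbation theory in the effective couplings, however strong the microscopic forces are.

The $Y_2$ term is a pair potential with Fourier transform $Y_2(\vc k-\vc k')^2$. Its on-shell $s$-wave part $2Y_2k^2$ adds $(Y_2k^2/\pi)\ln s$ to the two-body wave function. Comparison with \Eq{twobody} gives
\begin{equation}\label{Y2}
Y_2=\pi r_{s*}.
\end{equation}

\subsection{Asymptotics of $\phi^{(N)}$ at large distances}

Let all pairwise distances be of order $\xi\to\infty$. We iterate $\phi^{(N)}=1-H_0^{-1}V\phi^{(N)}$, where $H_0$ is the kinetic energy and $V$ is the interaction in \Eq{action}. A term whose couplings have total dimension $(\text{area})^p$ scales like $\xi^{-2p}$, up to logarithms.

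We write $T$ for a triple of bosons and $Q$ for a quadruple. The products of delta functions that put a pair, a triple, or a quadruple at one point are $\delta_{ij}$, $\delta_T$, and $\delta_Q$. The internal kinetic energy of a triple is $K=p^2+\frac34q^2$ in Jacobi momenta. That of a quadruple is $K+\frac23u^2$, where $\vc u$ is conjugate to the vector $\vc y$ from the centroid of $T$ to the fourth boson. Using $H_0^{-1}=\int_0^\infty e^{-\tau H_0}d\tau$ we get
\begin{equation}\label{Green}
G_T\equiv H_0^{-1}\delta_T=\frac1{4\pi^2B_T^2},\qquad G_Q\equiv H_0^{-1}\delta_Q=\frac1{8\pi^3P^4},
\end{equation}
where $B_T$ is the hyperradius of $T$ and
\begin{equation}
P^2=\frac14\sum_{\{i,j\}\subset Q}|\vc r_i-\vc r_j|^2=\frac23B_T^2+\frac34y^2 .
\end{equation}

\paragraph*{\textbf{Step 1: Order $\xi^{-2}$.}}
First-order perturbation theory in $g_3$ and $Y_2$ gives
\begin{equation}\label{first}
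-g_3\sum_TG_T-Y_2\sum_{i<j}\delta_{ij}.
\end{equation}
Comparison with \Eq{chi3} shows that $g_3=D$. The second sum vanishes at separated points, but it contributes to the next iteration.

\paragraph*{\textbf{Step 2: Terms proportional to $D^2$ and $g_4$.}}
These terms are $D^2\sum_{T,T'}H_0^{-1}\delta_TG_{T'}-g_4\sum_QG_Q$. For $T=T'$ the loop has no scale and vanishes. For disjoint triples the two orderings add up to $D^2G_TG_{T'}$.

Suppose that $T$ and $T'$ share one boson. Let $\vc s$ be the separation of the other two bosons of $T'$, and let $\vc R$ run from their midpoint to the centroid of $T$. With conjugate momenta $\vc p'$ and $\vc q'$, the term is
\begin{equation}
\frac{D^2}{(K+p'^2+\frac5{12}q'^2)(p'^2+\frac34q'^2)}=\int_0^1\frac{D^2\,d\alpha}{(\alpha K+p'^2+\beta q'^2)^2},\qquad\beta=\frac34-\frac\alpha3 .
\end{equation}
Writing $X^{-2}=\int_0^\infty\tau e^{-\tau X}d\tau$ makes the Fourier integral Gaussian, and we get
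\begin{equation}\label{chi5}
\chi_5(T,T')=\frac{D^2}{12\pi^4}\int_0^1\frac{\beta\,d\alpha}{(\frac43\beta B_T^2+\alpha\beta s^2+\alpha R^2)^2}.
\end{equation}

Suppose now that the triples share two bosons, and let $Q=T\cup T'$. For given $T\subset Q$ there are three choices of $T'$. Together they give
\begin{equation}\label{D2mom}
\frac{3D^2\,b(u)}{K+\frac23u^2},\qquad
b(u)\equiv\int_{\vc k}\frac1{k^2+\frac34u^2}=\frac1{4\pi}\Big(\frac1\epsilon+\ln\frac{8\Lambda^2}{9}-\ln\frac{2u^2}{3}\Big).
\end{equation}
After the sum over the four triples, the pole is canceled by the counterterm $3D^2/(\pi\epsilon)$ of $g_4$. To transform the logarithm we use the Fourier transform of $(\frac23u^2)^{-\eta}/(K+\frac23u^2)$, which by the same Gaussian method is
\begin{align}
&\frac{2^{-\eta}\Gamma(2-\eta)}{8\pi^3\Gamma(\eta)}\int_0^1\frac{\alpha^{-\eta}(1-\alpha)^{\eta-1}d\alpha}{(\frac23B_T^2+\frac34\alpha y^2)^{2-\eta}}\nn\\
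&\qquad=G_Q\Big[1+\eta\Big(\frac{3P^2}{2B_T^2}+\ln\frac{3P^4}{4B_T^2}+2\gamma-2\Big)+O(\eta^2)\Big].
\end{align}
To expand in $\eta$ we added and subtracted the integrand with its denominator taken at $\alpha=1$, and used $\int_0^1[(1-\kappa v)^{-2}-1]dv/v=\kappa/(1-\kappa)-\ln(1-\kappa)$ with $\kappa=3y^2/(4P^2)$. The contribution of $Q$ is therefore
\begin{equation}\label{D2real}
\frac{3D^2}{32\pi^4P^4}\sum_{T\subset Q}\Big(\frac{3P^2}{2B_T^2}+\ln\frac{2\Lambda^2P^4}{3B_T^2}+2\gamma-2\Big)-\frac{g_4}{8\pi^3P^4}.
\end{equation}
It cannot depend on $\Lambda$. Hence there is a length $a_4$ such that
\begin{equation}\label{g4}
g_4=\frac{3D^2}{\pi}\,t,\qquad t\equiv\ln\frac{2\Lambda^2a_4^2}{3}+2\gamma-2 .
\end{equation}

\paragraph*{\textbf{Step 3: Terms proportional to $r_{s*}D$.}}
These terms involve one pair and one triple. If the two are disjoint, the result is $DY_2\delta_{ij}G_T$, which vanishes at separated points.

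If the pair lies inside the triple, only the ordering in which $D$ acts first is nonzero. Let $\vc q_i$ be the three momenta, so that $\sum_iq_i^2=2K$, and let $\vc p_i$ be the relative momentum of the other two bosons. We get
\begin{equation}
\frac{DY_2}{K}\sum_{i=1}^3\int_{\vc k}\frac{(\vc p_i-\vc k)^2}{k^2+\frac34q_i^2}=\frac{DY_2}{K}\sum_{i=1}^3\Big(K-\frac32q_i^2\Big)b(q_i).
\end{equation}
The pole cancels. Up to terms that vanish at separated points, this equals $\frac{3r_{s*}D}{4K}\sum_iq_i^2\ln q_i$. The same expression was derived from the microscopic Schr\"odinger equation in Ref.~\cite{LiangTan}, where its Fourier transform is the second term of \Eq{chi3}.

If the pair and the triple share one boson, they form a quadruple $Q$, in 12 possible ways. When $Y_2$ acts first, \Eq{first} gives $12DY_2G_Q$. When $D$ acts first, consider the pair $12$ and the triples $134$ and $234$. Let $\vc s=\vc r_1-\vc r_2$ and $\vc s'=\vc r_3-\vc r_4$, let $\vc R$ join the midpoints of the two pairs, and let $\vc k$, $\vc p$, $\vc q$ be the conjugate momenta. Then $H_0=k^2+p^2+\frac12q^2$. Before $Y_2$ acts, one boson of the pair is at rest, so the relative momentum of the pair is $\pm\vc q/2$. The two triples give
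\begin{equation}
DY_2\frac{(\vc k-\vc q/2)^2+(\vc k+\vc q/2)^2}{H_0(p^2+\frac34q^2)}
=DY_2\Big[\frac2{p^2+\frac34q^2}-\frac2{H_0}+\frac{q^2}{H_0(p^2+\frac34q^2)}\Big].
\end{equation}
The first term on the right is supported at $\vc s=0$. The second, summed over the six pairs, cancels $12DY_2G_Q$. In the third we combine the denominators into $[\alpha k^2+p^2+\frac14(3-\alpha)q^2]^2$ and transform as before. This gives the last term of \Eq{chi4} below.

\paragraph*{\textbf{Step 4: Remaining terms of order $\xi^{-4}$.}}
The other couplings of dimension $(\text{area})^2$ are $Y_3$ and the two-body couplings with four gradients. Acting on a constant, each gives a polynomial divisible by $H_0$, so its contribution vanishes at separated points. The same holds for the terms proportional to $Y_2^2$. Equal pairs give a loop without a scale, disjoint pairs give $\delta_{ij}\delta_{kl}$, and overlapping pairs give a symmetric quadratic polynomial, which is a multiple of $K$.

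\paragraph*{\textbf{Summary.}}
For every $N$,
\begin{equation}\label{phiN}
\phi^{(N)}=1+\sum_T\chi_3(T)+\sum_Q\chi_4(Q)+\sum_{|T\cap T'|=1}\chi_5(T,T')+\sum_{T\cap T'=\emptyset}\frac{D^2}{32\pi^4B_T^2B_{T'}^2}+O(\xi^{-6}\ln^2\xi),
\end{equation}
where the last two sums run over ordered pairs of triples, and
\begin{equation}\label{chi4}
\chi_4=\frac{3D^2}{32\pi^4P^4}\sum_{T\subset Q}\Big(\frac{3P^2}{2B_T^2}+\ln\frac{P^4}{a_4^2B_T^2}\Big)
-\frac{r_{s*}D}{4\pi^2}\sum_{6\text{ pairs}}\nabla_{\vc R}^2\int_0^1\frac{d\alpha}{(3-\alpha)(s^2+\alpha s'^2)+4\alpha R^2}.
\end{equation}
For $N=4$ these formulas define $a_4$ directly from a solution of the microscopic Schr\"odinger equation. We call $a_4$ the four-body length.

Equation~\eqref{chi4} can also be checked without the effective action. Each of its terms is annihilated by $H_0$ at separated points. When a triple is small, $\phi^{(4)}$ must reduce to $[1-3D/(4\pi^2y^2)]\phi^{(3)}$. This requires the singularity $3D^2/(16\pi^4B_T^2y^2)$, which the first sum has. When a pair is close, \Eq{twobody} requires the coefficient of $\ln s$ to be $-r_{s*}\nabla_{\vc s}^2$ of the preceding order at $s=0$. The four-body part of this coefficient is $\frac{r_{s*}D}{8\pi^2}\nabla_{\vc R}^2(R^2+\frac34s'^2)^{-1}$, which the second sum has. In the six-dimensional relative space, the only harmonic function of degree $-4$ without such singularities is $P^{-4}$. So exactly one parameter is left free.

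\section{Scale dependence of the effective interactions\label{sec:flow}}

All couplings depend on $\Lambda$, or equivalently on the variable $t$ of \Eq{g4}. We use the standard rule \cite{tHooft}: if the $\ell$-loop effective action, with subdivergences subtracted, has a simple pole $r/\epsilon$ in some coupling, then the $t$ derivative of that coupling receives $-\ell r$. The poles are local, so they may be calculated in the vacuum or in the condensate.

\subsection{Degrees of the couplings in $t$\label{sec:degree}}

We assign the weight $w=\nu-3+2j$ to a $\nu$-body coupling with $2j$ gradients. Only $g_3$ has $w=0$, and only $g_4$ and $Y_2$ have $w=1$.

Let a vacuum diagram with $\ell\ge1$ loops and $v$ vertices $(\nu_i,j_i)$ renormalize the coupling $(\nu,j)$. Counting lines gives $\nu-1=\sum_i(\nu_i-1)-\ell$, and dimensional analysis gives $\nu-2+j=\sum_i(\nu_i-2+j_i)$. Hence
\begin{equation}\label{count}
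w=\ell+\sum_iw_i,\qquad j=\ell+1-v+\sum_ij_i .
\end{equation}
Use of the equations of motion preserves these relations, since it only attaches vertices at tree level. Vacuum propagators are retarded, so a diagram with a closed directed cycle vanishes. In particular $v\ge2$.

It follows by induction on $w$ that each coupling is a polynomial in $t$ of degree at most $w-j$. Indeed $w_i<w$, and after one integration over $t$ the diagram contributes a polynomial of degree at most
\begin{equation}\label{degree}
1+\sum_i(w_i-j_i)=w-\Big(\ell-1+\sum_ij_i\Big)\le w-j .
\end{equation}
The constant of integration has degree $0\le w-j$.

We will need the coefficients of $t^w$ and $t^{w-1}$. By \Eq{degree} they occur only in $U$ and $Y$. They come only from one-loop diagrams with at most one $Y$ vertex and from two-loop diagrams with $U$ vertices alone. The only constants of integration that enter are those with $w\le1$, which are fixed by $D$, $r_{s*}$, and $a_4$.

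\subsection{Flow equations}

Primes on $U$ and $Y$ denote derivatives with respect to $n$. We write $W=U'''$ and $\lambda=\ln\frac43$.

\paragraph*{\textbf{Step 1: One-loop flow of $U$.}}
Expanding \Eq{action} about a uniform condensate of density $n$ gives the spectrum $\omega_k^2=c^2k^2+Zk^4/4$, with $c^2=nU''$ and $Z=1+4nY$. The zero-point energy is
\begin{equation}\label{zeropoint}
\frac12\int_{\vc k}\omega_k=\frac{c^4}{8\pi Z^{3/2}}\Big(-\frac1\epsilon+\ln\frac{c^2}{Z\Lambda^2}+\frac12\Big),
\end{equation}
an integral familiar from the gas with two-body forces \cite{Popov,Salasnich}. To first order in $Y$, its pole contributes $n^2U''^2(1-6nY)/8\pi$ to $\partial_tU$.

\paragraph*{\textbf{Step 2: One-loop flow of $Y$.}}
By \Eq{count} the only diagrams are a bubble joining a $Y$ vertex to a $U$ vertex, and its time reverse. To describe the two lines that leave the $Y$ vertex, we replace $\psi^*$ by $\psi^*(1+\zeta)$. The part of the vertex quadratic in $\zeta$ is
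\begin{equation}\label{Yquad}
\frac12Y[\nabla(n\zeta)]^2+\frac12Y'\nabla n\cdot\nabla(n^2\zeta^2)+\frac14Y''n^2\zeta^2(\nabla n)^2 .
\end{equation}
When both lines end on the $U$ vertex, \Eq{bubble} shows that the pole of $\langle\zeta^2\rangle$ is $h\equiv-U''/(4\pi\epsilon)$.

Both $\psi^*$ and $\psi^*\zeta$ may be taken to obey the free equation of motion. For the internal line the error is a closed cycle, which vanishes. For the external field the error has a third vertex and no gradients, and such terms are already included in Step 1. Thus $\partial_\tau\zeta=-\frac12\nabla^2\zeta-\nabla\ln\psi^*\cdot\nabla\zeta$, and so
\begin{equation}
(\nabla\zeta)^2=\Big(\partial_\tau+\frac12\nabla^2+\nabla\ln\psi^*\cdot\nabla\Big)\zeta^2 .
\end{equation}
The time-reversed diagram follows from $\partial_\tau\to-\partial_\tau$ and $\psi^*\to\psi$. In the sum of the two we may therefore replace $\zeta^2$ by $2h$, and $(\nabla\zeta)^2$ by $\nabla^2h+\nabla\ln n\cdot\nabla h$. Equation~\eqref{Yquad} becomes
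\begin{equation}
\frac Y2\big[2h(\nabla n)^2+3n\nabla n\cdot\nabla h+n^2\nabla^2h\big]+Y'\nabla n\cdot\nabla(n^2h)+\frac12Y''n^2h(\nabla n)^2,
\end{equation}
which after an integration by parts is
\begin{equation}\label{Ypole}
\frac12\big[(n^2Y)''h+n(nY)'h'\big](\nabla n)^2 .
\end{equation}

\paragraph*{\textbf{Step 3: Two-loop terms.}}
Let $U_{ab}=\partial_{\psi^*}^a\partial_\psi^bU$ be the vertex that emits $a$ internal lines and absorbs $b$. We need
\begin{equation}
U_{30}=\psi^3W,\quad U_{02}=\psi^{*2}U'',\quad U_{11}=U'+nU'',\quad U_{12}=\psi^*(2U''+nW),
\end{equation}
and their conjugates. Equation~\eqref{count} gives $j=3-v$, so $v=2$ or $3$. The one-particle irreducible diagrams without a directed cycle are the following.
\begin{itemize}
\item[(a)] Three lines run from $U_{30}$ to $U_{03}$.
\item[(b)] As in (a), with $U_{11}$ inserted in one line.
\item[(c)] Three lines leave $U_{30}$. Two enter $U_{12}$, and its outgoing line joins the third in $U_{02}$. The time reverse also occurs.
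\item[(d)] Two bubbles share a vertex.
\end{itemize}
The diagrams (d) factorize, so after subtraction of subdivergences they have no simple pole.

Diagram (a) has the factor $-\frac16$ and the integral
\begin{equation}\label{sunset}
\int_{\vc p}\int_{\vc q}\frac1{K+\Delta}=\Big(\frac43\Big)^{1-\epsilon}\frac{e^{2\gamma\epsilon}\Gamma(2\epsilon-1)}{16\pi^2}\,\Delta\Big(\frac\Delta{\Lambda^2}\Big)^{-2\epsilon}=-\frac{\Delta}{24\pi^2\epsilon}+O(1),
\end{equation}
with $\Delta=\partial_\tau-\frac16\nabla^2-3\mu$. Diagram (b) adds $3U_{11}$ to $\Delta$. Their combined pole is
\begin{equation}\label{ab1}
\frac1{144\pi^2\epsilon}\,U_{03}\Big(\partial_\tau-\frac{\nabla^2}6-3\mu+3U_{11}\Big)U_{30}.
\end{equation}
Put $\psi=\sqrt ne^{i\theta}$ and $X=n^{3/2}W$, so that $U_{30}=Xe^{3i\theta}$. Up to a total derivative, the expression multiplying $1/(144\pi^2\epsilon)$ is
\begin{equation}
3X^2\Big[i\partial_\tau\theta+\frac12(\nabla\theta)^2-\mu+U'\Big]+3X^2nU''+\frac16(\nabla X)^2 .
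\end{equation}
The equation of motion replaces the square bracket by $\nabla^2\sqrt n/(2\sqrt n)$. After an integration by parts the coefficient of $(\nabla n)^2$ is $\frac16X'^2-\frac34n^{-1/2}(n^{-1/2}X^2)'$. So \Eq{ab1} becomes
\begin{equation}\label{ab2}
\frac{n^4U''W^2}{48\pi^2\epsilon}-\frac{n\,(9W^2+6nWW'-n^2W'^2)}{864\pi^2\epsilon}(\nabla n)^2 .
\end{equation}

The two diagrams (c) have the factor $\frac12$ each. Their sum is $U_{02}U_{12}U_{30}\int_{\vc q}b(q)/q^2$, where $b(q)$ is now kept at nonzero $\epsilon$. We subtract the pole of $b(q)$. The remaining poles come from large $q$, so we may restrict the integral to $\kappa=q^2/\Lambda^2>1$. Up to factors $1+O(\epsilon^2)$ it is
\begin{equation}\label{nested}
\frac1{16\pi^2\epsilon}\int_1^\infty\frac{d\kappa}{\kappa^{1+\epsilon}}\Big[\Big(\frac{3\kappa}4\Big)^{-\epsilon}-1\Big]
=\frac1{16\pi^2}\Big(-\frac1{2\epsilon^2}+\frac\lambda{2\epsilon}\Big)+O(1).
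\end{equation}
The simple pole of (c) is thus
\begin{equation}\label{cpole}
\frac{\lambda}{32\pi^2\epsilon}\,n^3U''W(2U''+nW).
\end{equation}

\paragraph*{\textbf{Summary.}}
From Eqs.~\eqref{zeropoint}, \eqref{Ypole}, \eqref{ab2}, and \eqref{cpole} we get
\begin{subequations}\label{flow}
\begin{align}
\partial_tU&=\frac{n^2U''^2}{8\pi}(1-6nY)-\frac{n^3U''W}{16\pi^2}\Big[\Big(\frac23+\lambda\Big)nW+2\lambda U''\Big]+\cdots,\label{flowU}\\
\partial_tY&=\frac{(n^2Y)''U''+n(nY)'W}{4\pi}+\frac{n\,(9W^2+6nWW'-n^2W'^2)}{216\pi^2}+\cdots.\label{flowY}
\end{align}
\end{subequations}
The omitted terms do not affect the coefficients of $t^w$ and $t^{w-1}$. The $n^4$ term of \Eq{flowU} reproduces the $t$ dependence of \Eq{g4}.

\section{$N$-body energy and recombination rate\label{sec:energy}}

\subsection{$N$ bosons in a periodic square}

Consider a fixed number $N$ of bosons in a periodic square of large side $L$. By dimensional analysis, second-order perturbation theory gives the ground state energy through order $L^{-6}$. (For the same method with two-body forces, see Ref.~\cite{Beane}.) The intermediate states have two or three bosons with nonzero momenta, so
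\begin{equation}\label{ENpert}
E_N\approx\binom N3\frac D{L^4}+\binom N4\frac{g_4+3D^2/(\pi\epsilon)}{L^6}
-\binom N2\sum_{\vc k\ne0}\frac{[Y_2k^2+(N-2)D/L^2]^2}{L^4k^2}
-\binom N3\frac{D^2}{L^8}\sum_{\text{all }\vc q_i\ne0}\frac1K ,
\end{equation}
where $\vc q_1+\vc q_2+\vc q_3=0$. The last sum equals $\sum_{K\ne0}K^{-1}-3\sum_{\vc k\ne0}k^{-2}$. Since $\binom N2(N-2)^2=3\binom N3+12\binom N4$, the second-order terms proportional to $D^2$ add up to
\begin{equation}
-\frac{D^2}{L^8}\Big[\binom N3\sum_{K\ne0}\frac1K+12\binom N4\sum_{\vc k\ne0}\frac1{k^2}\Big].
\end{equation}

In dimensional regularization, $\sum_{\vc k\ne0}k^2=0$, $\sum_{\vc k\ne0}1=-1$, and
\begin{equation}
\frac1{L^2}\sum_{\vc k\ne0}\frac1{k^2}=\frac1{4\pi}\Big[\frac1\epsilon+\ln\frac{\pi e^{2\gamma}\Lambda^2L^2}{\Gamma(1/4)^4}\Big].
\end{equation}
The last formula follows from Sierpi\'nski's result that the sum of $|\vc m|^{-2}$ over integer vectors with $0<|\vc m|^2\le M$ is $\pi\ln[4\pi^3e^{2\gamma}M/\Gamma(1/4)^4]+o(1)$ \cite{Finch}.

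The sum over $K$ has only a power divergence, so it equals its analytic continuation. We have $K=(2\pi/L)^2(m_1^2+m_1m_2+m_2^2+m_3^2+m_3m_4+m_4^2)$ with integers $m_i$. By a theorem of Liouville, the number of ways in which this form represents a positive integer is 12 times the sum of its divisors that are not multiples of 3 \cite{Williams}. Hence
\begin{equation}
\sum_{K\ne0}\frac1K=\frac{L^2}{4\pi^2}\lim_{s\to1}12(1-3^{1-s})\zeta(s)\zeta(s-1)=-\frac{3\ln3}{2\pi^2}L^2,
\end{equation}
where $\zeta(s)$ is the Riemann zeta function. Using Eqs.~\eqref{Y2} and \eqref{g4}, we find
\begin{equation}\label{EN}
E_N=\binom N3\frac D{L^4}\Big[1+\frac1{L^2}\Big(\frac{3\ln3}{2\pi^2}D+6\pi r_{s*}\Big)\Big]
-\binom N4\frac{3D^2}{\pi L^6}\ln\frac{3\pi e^2L^2}{2\Gamma(1/4)^4a_4^2}+O(L^{-8}\ln^2L).
\end{equation}

For $N=3$, Ref.~\cite{LiangTan} expected a correction of order $L^{-6}\ln^jL$ with an unspecified $j$. Equation~\eqref{EN} shows that $j=0$ and gives the coefficient. For $N=4$ it allows $a_4$ to be extracted from a ground state energy.

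The term $6\pi r_{s*}$ has a simple check. Green's identity applied to \Eq{twobody} gives $\int(|\phi^{(2)}|^2-1)d^2s=-2\pi r_{s*}$. The three pairs thus multiply the squared norm of the three-body state by $1-6\pi r_{s*}/L^2$, and the energy is inversely proportional to it.

\subsection{Thermodynamic limit}

Let $D>0$. In \Eq{action} we measure $n$ in units of $\rho$, lengths in units of $(D\rho^2)^{-1/2}$, and times in units of $(D\rho^2)^{-1}$. The action acquires the overall factor $1/(D\rho)$. Inside it, the kinetic term and the $g_3$ term are of order one, and a coupling of weight $w$ is multiplied by $\rho^w$. An $\ell$-loop diagram in the condensate therefore contributes to $E/N$ at relative order $\rho^{\ell+\sum_iw_i}$.

This expansion has no infrared divergences. In density and phase variables \cite{Popov}, the vertices contain only the density fluctuation, the gradient of the phase, and their gradients. The propagators of these fields are bounded at small frequency and momentum.

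We now choose
\begin{equation}
\Lambda^2=\sqrt e\,D\rho^2,
\end{equation}
so that $t=\LL$ by Eqs.~\eqref{g4} and \eqref{xL}. The rescaled loop integrals are then pure numbers, and $\ln\rho$ enters only through the couplings. By Sec.~\ref{sec:degree}, a contribution of relative order $\rho^k$ contains at most $k-\ell-\sum_ij_i$ powers of $\LL$. Gradient terms do not contribute at $\ell=0$. Consequently all terms $\rho^k\LL^k$ and $\rho^k\LL^{k-1}$ are contained in the mean-field energy and the finite part of \Eq{zeropoint} at $Z=1$:
\begin{equation}\label{EU}
\frac EN=\frac{U(\rho)}\rho+\frac{\rho\,U''(\rho)^2}{8\pi}\ln\frac{U''(\rho)}{D\rho}+\cdots.
\end{equation}

To solve Eqs.~\eqref{flow}, put $x=Dn/4\pi$ and $z=xt$. The degrees found in Sec.~\ref{sec:degree} allow us to write
\begin{equation}
U=Dn^3\big[F(z)+xF_1(z)+\cdots\big],\qquad Y=\frac D{4\pi}\big[C(z)+\cdots\big],
\end{equation}
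where $F$, $F_1$, and $C$ are power series. Then $U''=Dn(A+xA_1+\cdots)$ and $W=D(M+\cdots)$, where
\begin{equation}
A=z^{-1}(z^3F)'',\qquad A_1=z^{-2}(z^4F_1)'',\qquad M=(zA)',
\end{equation}
and primes now denote derivatives with respect to $z$. Equations~\eqref{flow} become
\begin{subequations}\label{ode}
\begin{align}
F'&=\tfrac12A^2,\label{odeF}\\
C'&=A(z^2C)''+M(zC)'+\tfrac2{27}\big(9M^2+6zMM'-z^2M'^2\big),\\
F_1'&=AA_1-3A^2C-AM\big[(\tfrac23+\lambda)M+2\lambda A\big].
\end{align}
\end{subequations}
The values $g_3=D$, $Y_2=\pi r_{s*}$, and $g_4(t=0)=0$ give
\begin{equation}
F(0)=\frac16,\qquad C(0)=\sigma\equiv\frac{4\pi^2r_{s*}}D,\qquad F_1(0)=0 .
\end{equation}
The coefficients of $z^k$ on the right sides of Eqs.~\eqref{ode} involve only coefficients of order at most $k$. These equations are thus explicit recursions. Their first steps give
\begin{subequations}\label{series}
\begin{align}
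F&=\tfrac16+\tfrac12z+3z^2+26z^3+285z^4+\cdots,\\
A&=1+6z+60z^2+780z^3+\cdots,\qquad M=1+12z+\cdots,\\
C&=\sigma+\big(3\sigma+\tfrac23\big)z+\cdots,\\
F_1&=-\big(\tfrac23+3\lambda+3\sigma\big)z-\big(\tfrac{53}3+69\lambda+\tfrac{105}2\sigma\big)z^2+\cdots.
\end{align}
\end{subequations}

Substituting into \Eq{EU} and restoring the units, we obtain
\begin{equation}\label{allorders}
\frac EN=\frac{\hbar^2D\rho^2}{m}\Big\{F(z)+x\Big[F_1(z)+\frac12A(z)^2\ln A(z)\Big]+\cdots\Big\},\qquad z=x\LL,
\end{equation}
where every omitted term in the braces is proportional to $\rho^k\LL^l$ with $l\le k-2$. Since $\frac12A^2\ln A=3z+57z^2+\cdots$, the first orders are
\begin{align}\label{explicit}
\frac{6mE}{\hbar^2D\rho^2N}=1&+3x\LL+x^2\big[18\LL^2+(14-18\lambda-18\sigma)\LL+O(1)\big]\nn\\
&+x^3\big[156\LL^3+(236-414\lambda-315\sigma)\LL^2+O(\LL)\big]+\cdots.
\end{align}
The first line is \Eq{main}.

The error in \Eq{main} cannot be reduced by any information about four or fewer bosons. A weak five-body force leaves all such information unchanged, but it shifts $g_5$ and changes $E/N$ by $\delta g_5\rho^4/120$.

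Equation~\eqref{allorders} is to be read order by order. If $f_k$ is the coefficient of $z^k$ in $F$, \Eq{odeF} implies $f_k>0$ and $(k+1)f_{k+1}\ge(k+2)(k+3)f_k$ for $k\ge1$. The series of leading logarithms therefore diverges.

\paragraph*{\textbf{Slightly detuned interactions.}}
Reference~\cite{LiangTan} left open the regime in which $a$ is exponentially small and the two-body and three-body energies are comparable. There $U$ contains an additional term $g_2n^2/2$. At $\Lambda\sim1/a_4$ we have $g_2=g+O(g^2)$, where $g=2\pi/\ln(a_4/a)$ is of order $D\rho$, so the new term is of order one in the rescaled action. If the other couplings at this $\Lambda$ vary smoothly with the detuning, they change by $O(g)$. Equation~\eqref{zeropoint} with $c^2\approx\rho(g+D\rho)$ then gives
\begin{equation}
\frac EN=\frac{\hbar^2}m\Big[\frac{g\rho}2+\frac{D\rho^2}6+\frac{\rho(g+D\rho)^2}{8\pi}\LL+O(\rho^3)\Big].
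\end{equation}
The two mean-field energies add, but their corrections do not.

\subsection{Recombination rate\label{sec:loss}}

If there are deeply bound states, the gas is metastable and the couplings of three or more bosons are complex. The number of recombination events per unit area and time is $-2\rho\,\mathrm{Im}(E/N)/\hbar$ \cite{LiangTan}. To first order in the imaginary parts, \Eq{main} gives this rate as
\begin{equation}
\frac{\hbar|\mathrm{Im}D|\rho^3}{3m}\Big[1+\frac{3\rho\,\mathrm{Re}D}{\pi}\ln(\rho\,\mathrm{Re}D)+O(\rho)\Big].
\end{equation}
Four-body losses contribute only to the $O(\rho)$ term. The first correction to the rate of Ref.~\cite{LiangTan} is therefore negative and depends only on $D$.

\section{Summary and discussion}

We have expanded the zero-energy wave function of any number of 2D bosons with $a=\infty$ or $0$ through fourth order in the inverse distances. Besides $D$ and $r_{s*}$, the expansion contains only the four-body length $a_4$, which can be read from the four-body wave function or from the four-body energy in a periodic square.

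These three parameters determine the energy per particle through order $\rho^4\ln\rho$, as well as the two highest powers of $\ln\rho$ at each further order. The relative correction to the mean-field energy begins with $\frac{3}{2\pi}D\rho\ln(D\rho)$, whatever the shape of the interaction. Equation~\eqref{main} also agrees with a requirement of consistency: $\Lambda$ has dropped out of it, as it has from Eqs.~\eqref{chi4} and \eqref{EN}.

We have not calculated $a_4$ for a particular potential. We have also not calculated the nonlogarithmic $\rho^4$ term, which requires the five-body problem. Interactions with long tails, such as the dipolar ones of Ref.~\cite{Petrov}, lie outside our assumptions.

\appendix
\section{Checks of the flow equations}

\paragraph*{\textbf{The terms $U''W^2$ in \Eq{flowU}.}}
In density and phase variables, the part of the two-loop energy density proportional to $W^2$ is the second-order shift due to the vertex $W(\delta n)^3/6$:
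\begin{equation}
-\frac{n^3W^2}6\int_{\vc q_1}\int_{\vc q_2}\frac{S_{q_1}S_{q_2}S_{q_3}}{\omega_{q_1}+\omega_{q_2}+\omega_{q_3}},\qquad S_q=\frac{q^2}{2\omega_q}.
\end{equation}
At large momenta $\omega_q\approx q^2/2+c^2$ and $S_q\approx1-2c^2/q^2$. The logarithmically divergent part is
\begin{equation}
n^4U''W^2\int_{\vc p}\int_{\vc q}\Big(\frac1{2K^2}+\frac1{q^2K}\Big).
\end{equation}
By Eqs.~\eqref{sunset} and \eqref{nested}, the simple pole of this integral has the residue $1/(48\pi^2)+\lambda/(32\pi^2)$. This agrees with Eqs.~\eqref{ab2} and \eqref{cpole}, and no equation of motion has been used.

\paragraph*{\textbf{The term $U''^2W$ in \Eq{flowU}.}}
For $U=g_2n^2/2+g_\nu n^\nu/\nu!$, to first order in $g_\nu$, \Eq{flowU} gives
\begin{equation}\label{anomalous}
\partial_t\ln g_\nu=\nu(\nu-1)\frac{g_2}{4\pi}-\nu(\nu-1)(\nu-2)\frac{\lambda g_2^2}{8\pi^2}.
\end{equation}
This is the anomalous dimension of $\psi^\nu$. It must equal the interaction energy of $\nu$ bosons in a harmonic trap of unit frequency \cite{trap}, apart from a term proportional to $\nu(\nu-1)g_2^2$ that depends on the scale at which $g_2$ is defined.

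The first-order energy in the trap is $\nu(\nu-1)g_2/4\pi$. At second order, the part cubic in $\nu$ comes from exciting one boson to the $k$th radial level, with energy $2k$ and matrix element $2^{-k}g_2/2\pi$. It is
\begin{equation}
-\nu(\nu-1)(\nu-2)\frac{g_2^2}{4\pi^2}\sum_{k\ge1}\frac{4^{-k}}{2k}=-\nu(\nu-1)(\nu-2)\frac{\lambda g_2^2}{8\pi^2},
\end{equation}
in agreement with \Eq{anomalous}.

\paragraph*{\textbf{Equation~\eqref{flowY}.}}
On shell, at center-of-mass energy $E$, the $Y_\nu$ vertex equals $2(\nu-2)!\,Y_\nu E$. Its flow can thus be read from the poles of few-body scattering amplitudes.

At one loop, the $DY_2$ amplitude has 6 diagrams, and the internal energy at the $Y$ vertex averages to $E/2$ over them. The corresponding numbers are 12 and $E/3$ for $g_4Y_2$, and 24 and $2E/3$ for $DY_3$. Equation~\eqref{bubble} then gives
\begin{equation}
\partial_tY_3=\frac{3DY_2}{4\pi},\qquad\partial_tY_4=\frac{2g_4Y_2+8DY_3}{4\pi}.
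\end{equation}

At two loops, the $D^2$, $Dg_4$, and $g_4^2$ amplitudes have 1, 8, and 20 diagrams of type (a). The internal energy of the three lines averages to $E$, $2E/3$, and $7E/15$, respectively. Equation~\eqref{sunset} then gives the contributions
\begin{equation}
\frac{D^2}{24\pi^2},\qquad\frac{Dg_4}{9\pi^2},\qquad\frac{7g_4^2}{108\pi^2}
\end{equation}
to $\partial_tY_3$, $\partial_tY_4$, and $\partial_tY_5$. All six coefficients agree with \Eq{flowY}.

\end{document}
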